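\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\K}{\mathcal K}
\newcommand{\SP}{\mathcal{SP}}
\newcommand{\HGL}{\mathcal{HGL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\Free}{\operatorname{Free}}

\begin{document}

\title{A closed form for the splicing operad}
\author{Claude}
\date{Autonomous unpublished manuscript}

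\begin{abstract}
Budney proved that the space of long knots in $\R^3$ is a free algebra over the splicing operad, and that this operad is the free product of a cubes operad and a free operad. His description of the generators depends on the symmetry groups of a class of hyperbolic links and on their actions on the cusps. Deciding which groups and actions occur is his \emph{realization problem}. We solve this problem, and show that every action which occurs does so infinitely often. The result is a closed form for the equivariant homotopy types of the splicing operad and of the space of long knots, in which no knots or links appear. In each arity the generators fall into finitely many types, indexed by signed permutations and pairs of signed involutions that satisfy an elementary condition. Our construction also proves a conjecture of Boyle, Rouse and Williams: every symmetry type of a prime knot is the full symmetry group of a hyperbolic knot.
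\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Hatcher \cite{Hat} found the homotopy types of the simplest components of the space $\K_{3,1}$ of long knots in $\R^3$. The component of a torus knot is a circle, and that of a hyperbolic knot is a torus. Budney treated connected sums in \cite{Cubes} and general satellites in \cite{KS}, and in \cite{Splice} he organized these computations into a single object, the splicing operad $\SP_{3,1}$. He proved that $\K_{3,1}$ is the free $\SP_{3,1}$-algebra on the torus and hyperbolic knots. He also proved that $\SP_{3,1}$ is the free product of a cubes operad $\mathcal C_1'\rtimes O_2$ and a free operad, whose generators are the cablings and the \emph{hyperbolic knot-generating links}, or hyperbolic KGLs. These are the hyperbolic links $L=(L_0,L_1,\dots,L_k)$ in $S^3$ for which $L_1\cup\dots\cup L_k$ is an unlink. Related descriptions of spaces of links have since been given by Havens and Koytcheff \cite{HK} and by Boyd and Bregman \cite{BB}.

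Budney's theorems leave one ingredient undetermined. The generating space attached to $L$ depends on the group $B_L$ of symmetries of $L$ that preserve $L_0$ and the orientation of $S^3$, and on the action of $B_L$ on the components. So the homotopy type of $\SP_{3,1}$ is known only once one knows which actions occur, and how often. This is the realization problem of \cite{KS,Splice}. Budney showed that $B_L$ acts faithfully on $L_0$, so that it is cyclic or dihedral. He also listed restrictions on the cyclic part of the action, and gave examples. We know of no earlier solution.

The main purpose of this paper is to solve the realization problem. Theorem \ref{realization} lists the actions that occur, in both the cyclic and the dihedral case, and realizes each by infinitely many links. Theorem \ref{signed} does the same for the induced signed permutations of $L_1,\dots,L_k$. In the cyclic case the answer reads as follows. A signed permutation occurs if and only if there are positive integers $m_1,m_2$, with least common multiple $n$, such that all its cycles have length $m_1$, $m_2$ or $n$ and all its sign-reversing cycles have length $n/2$; when $m_1=n$, one sign-preserving $1$-cycle may be disregarded. The last clause includes cases missing from the list in \cite[Corollary 5.15]{Splice}, as Example \ref{missing} shows.

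With this we can sharpen the main theorems of \cite{Splice} to a closed form. Theorem \ref{closed} gives equivariant equivalences
$$\SP_{3,1}\simeq(\mathcal C_1'\rtimes O_2)*\Free(\mathcal G_1,\mathcal G_2,\dots),
\qquad \{\text{non-trivial long knots}\}\simeq\SP_{3,1}(\mathcal G_0),$$
where each $\mathcal G_k$ consists of countably many copies of an explicit finite list of compact manifolds. The list is obtained from the combinatorics of the signed permutation group alone, and its members are pairwise inequivalent.

The existence half of the solution is a general statement about symmetric links. Theorem \ref{hyp} shows that by re-embedding a single component one can make a link hyperbolic, keep a given finite group of symmetries, and destroy all the others. Boyle, Rouse and Williams \cite{BRW} classified the types of finite symmetry of knots, and conjectured that each type which occurs for a prime knot is the full symmetry group of a hyperbolic knot. Their conjecture is the one-component case, Corollary \ref{brw}.

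The closest earlier result of this kind is due to Paoluzzi and Porti \cite{PP}. They realize each finite subgroup of $SO_4$ as the symmetry group of a hyperbolic link, but with no control over the number of components or the action on them, which are the data needed here. Two of our ideas come from their paper: applying Myers' theorems \cite{Myers} to a fundamental domain, and breaking symmetry with a free orbit of asymmetric knots. Controlling isometries by short geodesics is a method of Kojima \cite{Koj}. Other equivariant hyperbolization procedures are due to Kawauchi \cite{Kaw} and to Auckly, Kim, Melvin and Ruberman \cite{AKMR}. Our analysis of symmetric unlinks uses a tree of splitting spheres, as does Budney's proof of \cite[Proposition 5.8]{Splice}. Statement numbers from \cite{KS,Splice} refer to the arXiv versions.

\section{Hyperbolic links with prescribed symmetry}\label{hypsec}

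This section constructs the hyperbolic links. Unlinks play no special role in it, and symmetries may reverse orientation.

Links are smooth unoriented submanifolds of $S^3$, and $\Sym(L)=\pi_0\mathrm{Diff}(S^3,L)$. If $L$ is hyperbolic then $\Sym(L)$ is identified with the finite group of isometries of $S^3\setminus L$ that preserve the meridional slopes. Such a link can be isotoped to a \emph{maximal symmetry position}, in which the subgroup of $O_4$ preserving $L$ maps isomorphically to $\Sym(L)$ \cite[Proposition 5.8]{Splice}. We often use the \emph{linearization theorem}: a smooth action of a finite group on $S^3$ is smoothly conjugate to a linear one \cite[Theorem E]{DL}.

\begin{defn}
Let $G\subset O_4$ be a finite group containing no reflection in a great $2$-sphere. The fixed set in $S^3$ of a non-trivial element is then empty, a pair of antipodal points, or a great circle. The union $Z$ of these sets is the \emph{singular set}. A \emph{$G$-pair} $(K,U)$ consists of an invariant knot $K$ on which $G$ acts faithfully, and an invariant link $U$ disjoint from $K$, such that at most one component of $U$ is contained in $Z$. The link $U$ may be empty.
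\end{defn}

A compact connected orientable $3$-manifold with non-empty boundary is \emph{excellent} if it is irreducible, boundary-irreducible, anannular and atoroidal, and is not a ball. By Thurston's hyperbolization theorem \cite{Th}, a link with excellent exterior is hyperbolic.

\begin{thm}[Myers {\cite[Theorem 1.1 and Lemma 2.1]{Myers}}]\label{myers}
Let $M$ be a compact connected orientable $3$-manifold.
\begin{itemize}
\item[(a)] A non-empty compact proper $1$-manifold in $M$ that meets each sphere of $\partial M$ in at least two points is homotopic, relative to its boundary, to one with excellent exterior.
\item[(b)] Let $M'$ be $M$ split along a compact proper two-sided surface $F$, and let $F'\subset\partial M'$ be the union of the two copies of $F$. Suppose that each component of $M'$ is excellent, that each component of $F$ has negative Euler characteristic, and that $F'$ and $\overline{\partial M'\setminus F'}$ are incompressible in $M'$. Then $M$ is excellent.
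\end{itemize}
\end{thm}

Given the other hypotheses of (b), incompressibility holds provided that no component of $\overline{\partial M'\setminus F'}$ is a disc. Indeed, the boundary of a compressing disc bounds a disc in $\partial M'$, and an innermost curve of $\partial F'$ in that disc would cut off a disc component of one of the two surfaces.

\begin{prop}\label{eqmyers}
For every $G$-pair $(K,U)$ there is a $G$-pair $(K',U)$ such that $K'$ is equivariantly diffeomorphic to $K$ and $K'\cup U$ is hyperbolic.
\end{prop}

\begin{proof}
Put $L=K\cup U$. We cut $S^3$ into convex pieces that $G$ permutes freely, change $K$ in each piece, and reassemble.

\emph{Walls.} Each non-empty set $\Fix(h)$, $h\ne1$, lies in a great circle $A$ that is either a component of $L$ or nowhere tangent to $L$. If $\Fix(h)$ is a pair of points, a generic great circle through them will do. If $\Fix(h)$ is a circle and meets a component $C\neq\Fix(h)$, then $h$ acts on $C$ non-trivially and with a fixed point. So $h$ reverses $C$, and $C$ meets $\Fix(h)$ perpendicularly. By Sard's theorem, a generic great sphere containing $A$ is transverse to every component of $L$ other than $A$.

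Choose such a sphere for each $h$, add one more great sphere transverse to $L$, and take all translates under $G$. Call the resulting spheres $W_1,\dots,W_r$ the \emph{walls}. If $U$ has a component $C_0\subset Z$, number them so that $C_0\subset W_1$. The walls cover $Z$, and they are transverse to every component of $L$ except $C_0$.

A \emph{$j$-cell} is the closure of a component of $S^3\setminus(W_1\cup\dots\cup W_j)$. For $j\ge1$ it is a convex $3$-ball. The $r$-cells are the \emph{chambers}. An element of $G$ that preserves a chamber fixes an interior point of it, namely the normalized sum of an orbit of interior points. Since the walls cover $Z$, the group $G$ permutes the chambers freely.

A \emph{face} is a component of what remains of a wall when $Z$ and the other walls are removed. We may assume that $K$ meets every face in at least three points. This is arranged by finger moves in the connected manifold $(S^3\setminus(Z\cup U))/G$, which lift to an equivariant isotopy of $K$.

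\emph{Tangles.} For a $j$-cell $\Delta$ with $j\geq1$, let $t(\Delta)$ be the closure of $L\cap\operatorname{int}\Delta$. The circle $C_0$ misses $\operatorname{int}\Delta$. Wherever another component meets $\partial\Delta$ it crosses a wall that supports $\Delta$, so at most one of its two local branches enters $\Delta$. Hence $t(\Delta)$ is a tame proper $1$-manifold in $\Delta$. Let $E(\Delta)$ be its exterior.

Choose one chamber $\Delta$ from each $G$-orbit. Apply Theorem \ref{myers}(a) to the arcs of $t(\Delta)$ that belong to $K$, inside the exterior of the part that belongs to $U$. This replaces them by arcs that join the same pairs of endpoints and make $E(\Delta)$ excellent. After an isotopy, the new arcs are smooth and agree with the old ones near their ends. Use $G$ to carry the new arcs to the other chambers. We obtain an invariant knot $K'$ which agrees with $K$ near the walls and is equivariantly diffeomorphic to $K$. From now on $L$ denotes $K'\cup U$, so that $E(\Delta)$ is excellent for every chamber.

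\emph{Reassembly.} We show by downward induction on $j\ge1$ that $E(\Delta)$ is excellent for every $j$-cell. If $\Delta$ is not already a $(j+1)$-cell, then the disc $P=\Delta\cap W_{j+1}$ cuts it into two $(j+1)$-cells $\Delta_1$ and $\Delta_2$. If an arc of $t(\Delta)$ ends on $\partial P$, its end lies in just one $\Delta_i$, and we slide the endpoint slightly into $\partial\Delta_i\setminus P$. This changes none of the three exteriors.

Now $F=P\cap E(\Delta)$ splits $E(\Delta)$ into $E(\Delta_1)$ and $E(\Delta_2)$. Each of the discs $P$ and $\overline{\partial\Delta_i\setminus P}$ contains a face, so $\chi(F)<0$ and $\overline{\partial\Delta_i\setminus P}$ has at least three punctures. The surface $\overline{\partial E(\Delta_i)\setminus F}$ consists of this punctured disc with tubes attached, of annuli around the arcs with both ends on $P$, and of tori around the closed components. None of these is a disc, so $E(\Delta)$ is excellent by Theorem \ref{myers}(b).

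Finally, $W_1$ splits the exterior of $L$ into copies of $E(\Delta_1)$ and $E(\Delta_2)$, where the $\Delta_i$ are now the two hemispheres. The splitting surface is a sphere with at least three punctures or, if $C_0$ is present, two discs with at least three punctures each. The rest of the boundary consists of annuli and tori. By Theorem \ref{myers}(b) the exterior of $L$ is excellent.
\end{proof}

The next lemma is a case of a theorem of Borel. We recall the argument.

\begin{lem}\label{borel}
If $L$ is hyperbolic, then a finite-order diffeomorphism of $(S^3,L)$ that is trivial in $\Sym(L)$ is the identity.
\end{lem}

\begin{proof}
Otherwise some power $h$ of it has prime order $\ell$. The group $\pi=\pi_1(S^3\setminus L)$ has trivial centre and $h$ induces the trivial outer automorphism. So the lifts of the powers of $h$ to the universal cover $\R^3$ form a group $\pi\times\Z_\ell$. The second factor preserves orientation, so by Smith theory its fixed set is a line. Then $\pi$ acts freely and properly on a line, although it is not cyclic.
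\end{proof}

\begin{thm}\label{hyp}
For every $G$-pair $(K,U)$ there are infinitely many $G$-pairs $(K',U)$, with pairwise non-homeomorphic complements, such that
\begin{enumerate}
\item $K'$ is equivariantly diffeomorphic to $K$,
\item $K'\cup U$ is hyperbolic, and
\item $G\to\Sym(K'\cup U)$ is an isomorphism.
\end{enumerate}
Each link $K'\cup U$ is in maximal symmetry position.
\end{thm}

\begin{proof}
The knot $9_{32}$ is hyperbolic and has trivial symmetry group \cite{HW,KoSa}. Choose a ball disjoint from $K\cup U\cup Z$ and from its own translates, and in it a solid torus $D^2\times S^1$ whose core is this knot. Take three interior points $x_1,x_2,x_3$ of $D^2$. Put $J_i=\{x_i\}\times S^1$ and $J=G(J_1\cup J_2\cup J_3)$. Give the component $hJ_i$ the \emph{weight} $c_i$, where
$$(c_1,c_2,c_3)=(1,2,-3).$$
Give it also the peripheral basis $\mu,\lambda$ obtained by applying $h$ to the meridian and the product longitude of $J_i$.

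Since the weights sum to zero, there is a smooth map $f:D^2\setminus\{x_1,x_2,x_3\}\to S^1$ which equals $1$ near $\partial D^2$ and has degree $c_i$ around $x_i$. The map $(x,t)\mapsto(x,f(x)t)$ extends to an equivariant diffeomorphism $\tau$ of $S^3\setminus J$, equal to the identity outside the translates of the solid torus. At a component of weight $c$ it fixes $\lambda$ and sends $\mu$ to $\mu+c\lambda$.

Proposition \ref{eqmyers}, applied to $(K,U\cup J)$, gives a knot $K^*$ for which $Y=S^3\setminus(K^*\cup U\cup J)$ is hyperbolic. Put
$$K_m=\tau^{-m}(K^*),\qquad Y_m=S^3\setminus(K_m\cup U).$$
Then $(K_m,U)$ is a $G$-pair satisfying (1), and $\tau^m$ identifies $Y_m$ with the Dehn filling of the $J$-cusps of $Y$ along the slopes $\mu+mc\lambda$. Call these the $m$-slopes. By the hyperbolic Dehn filling theorem \cite[Chapter E]{BP}, $Y_m$ is hyperbolic for large $m$. Moreover the link of cores is isotopic to a union of $3|G|$ disjoint geodesics whose lengths tend to $0$, while the lengths of all other primitive closed geodesics stay bounded away from $0$. So infinitely many $Y_m$ are distinct, and for large $m$ every isometry of $Y_m$ permutes the core geodesics.

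Let $\phi\in\Sym(K_m\cup U)$, regarded as an isometry of $Y_m$. It restricts to a finite-order diffeomorphism of the complement of the core geodesics, which we identify with $Y$. This diffeomorphism permutes the $J$-cusps and their $m$-slopes. By Mostow--Prasad rigidity it acts on the homology of the cusps in the same way as some isometry $\psi$ of $Y$. Now $Y$ has only finitely many isometries. So once $m$ is large enough, any isometry of $Y$ that permutes the $m$-slopes also permutes the $m'$-slopes for infinitely many $m'$.

Suppose $\psi$ takes a cusp with data $(\mu,\lambda,c)$ to one with data $(\mu',\lambda',c')$. For one sign $\epsilon$ and infinitely many $m'$ we have
$$\psi_*\mu+m'c\,\psi_*\lambda=\epsilon(\mu'+m'c'\lambda').$$
Therefore $\psi_*\mu=\epsilon\mu'$ and $c\,\psi_*\lambda=\epsilon c'\lambda'$. Since $\psi_*\lambda$ and $\lambda'$ are primitive, $|c|=|c'|$. Thus $\phi$ preserves weights, and it preserves the meridional slopes of the whole link $K^*\cup U\cup J$.

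In particular $\Sym(K_m\cup U)$ acts on the $|G|$ core geodesics of weight $1$. Suppose $\phi$ preserves the one corresponding to $J_1$. Remove from $Y_m$ invariant horospherical cusp neighbourhoods and invariant tubes around the core geodesics. On the flat boundary tori of what remains, $\phi$ acts by affine maps preserving the meridional slopes of $K^*\cup U\cup J$. Coning off the geodesic circles of these slopes extends $\phi$ to a finite-order diffeomorphism of $S^3$ that preserves $J_1$. Since $\Sym(J_1)$ is trivial, Lemma \ref{borel} gives $\phi=1$.

So the stabilizer of this geodesic is trivial. The group $G$ permutes the translates of $J_1$, and hence the corresponding geodesics, simply transitively. This proves (3) for $K'=K_m$.

Lastly, the elements of $O_4$ that preserve $K'\cup U$ and are trivial in $\Sym(K'\cup U)$ form a compact Lie group. It is torsion-free by Lemma \ref{borel}, and therefore trivial. So the position is one of maximal symmetry.
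\end{proof}

In \cite{BRW} the \emph{type} of a symmetric knot records the actions of the group on $S^3$ and on the knot, each up to orientation-preserving conjugacy. The following corollary is therefore the conjecture stated in the introduction of that paper.

\begin{cor}\label{brw}
Let a finite group $G$ act smoothly and faithfully on $S^3$, preserving a non-trivial prime knot $K$. Then the same action preserves infinitely many distinct hyperbolic knots $K'$, equivariantly diffeomorphic to $K$, for which $G\to\Sym(K')$ is an isomorphism.
\end{cor}

\begin{proof}
We may assume $G\subset O_4$. A knot preserved by a reflection in a sphere either lies in that sphere or is the sum of a knot and its reflection. So $G$ contains no such reflection. Since $K$ is not a great circle, $G$ acts faithfully on it. Apply Theorem \ref{hyp} to $(K,\emptyset)$.
\end{proof}

\section{Symmetries of unlinks}\label{unlinks}

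Theorem \ref{hyp} reduces the realization problem to a question with no hyperbolic geometry in it: how can a finite group that acts faithfully on a knot act on a disjoint unlink? This section answers that question. The symbol $\cong$ denotes equivariant homeomorphism. For isometric actions of a finite group on the unit circle this is the same as conjugacy in $O_2$, as one sees from rotation numbers.

\begin{defn}\label{groups}
Let $\Lambda$ be either $\Z=\langle g\rangle$ or $D_\infty=\langle g,s\mid s^2=(gs)^2=1\rangle$. For $n\ge1$ let $G=\Lambda/\langle g^n\rangle$, which is $\Z_n$ or $D_n$. The elements $g^js$ are called \emph{inversions}. Put $\zeta=e^{2\pi i/n}$. Let $\C_p$ be $\C$ with $g$ acting as multiplication by $\zeta^p$ and $s$ as complex conjugation, and let $S_p$ be its unit circle.

For integers $p,q$ with $\gcd(n,p,q)=1$, let $S^3_{p,q}$ be the unit sphere of $\C_p\oplus\C_q$. It contains the invariant circles $A_1=\{z_2=0\}$ and $A_2=\{z_1=0\}$, and we orient it so that $\lk(A_1,A_2)=1$. Put
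$$a=\gcd(n,p),\qquad b=\gcd(n,q).$$
These two numbers are coprime.
\end{defn}

\begin{defn}\label{admaction}
Let a subgroup $H\subset G$ act on a circle $C$, and put $d=|H\cap\langle g\rangle|$. Call $C$ \emph{ordinary} if the action is faithful, $d\in\{1,a,b\}$, and
\begin{itemize}
\item $C\cong S_q$ as an $H$-space if $d=a\ge3$,
\item $C\cong S_p$ as an $H$-space if $d=b\ge3$.
\end{itemize}
Now let $G$ act on a finite disjoint union of circles, and regard each component as a space with an action of its stabilizer. The action is \emph{$(p,q)$-admissible} if one of the following holds.
\begin{itemize}
\item[(I)] Every component is ordinary.
\item[(II)] One component $C_0$ is $G$-invariant with $C_0\cong S_p$, and every other component is ordinary with $d\in\{1,b\}$.
\end{itemize}
\end{defn}

In an admissible action no inversion fixes a component pointwise. The next lemma says that the ordinary circles are the small round circles in $S^3_{p,q}$ that are invariant under the stabilizer of their centre.

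\begin{lem}\label{local}
An $H$-circle $C$ is ordinary if and only if there are a point $x\in S^3_{p,q}$ with stabilizer $G_x=H$ and an $H$-invariant plane $V\subset x^\perp$ whose unit circle satisfies $S(V)\cong C$. The point $x$ can be chosen off $A_1$ if and only if $d\in\{1,b\}$.
\end{lem}

\begin{proof}
The order of $G_x\cap\langle g\rangle$ is $a$ on $A_1$, is $b$ on $A_2$, and is $1$ elsewhere. The fixed circle of each inversion meets all three of these sets, and each of the three contains points fixed by no inversion. So the point stabilizers are exactly the subgroups with $d\in\{1,a,b\}$, and those occurring off $A_1$ are the ones with $d\in\{1,b\}$.

Let $H=G_x$. It embeds in $SO(x^\perp)\cong SO_3$, so it acts faithfully on every invariant plane in $x^\perp$. If $d=a\ge3$ then $x\in A_1$, and the only invariant plane in $x^\perp$ is $\C_q$. The case $d=b\ge3$ is symmetric. If $d\le2$ then $H$ is trivial, $\Z_2$ or $\Z_2^2$. Each of these groups has just one faithful representation in $SO_3$, up to isomorphism. For any faithful plane representation $V$, it follows that $x^\perp$ is isomorphic to $V\oplus\det V$ and so contains $V$.
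\end{proof}

\begin{prop}\label{models}
Every $(p,q)$-admissible action is the action of $G$ on $U$ for some $G$-pair $(K,U)$ in $S^3_{p,q}$, where $U$ is an unlink of round circles and $K\cong S_1$.
\end{prop}

\begin{proof}
For each orbit of ordinary components choose a representative, and take $x$ and $V$ from Lemma \ref{local}, with $x\notin A_1$ in case (II). Form the circle $(\cos\epsilon)x+(\sin\epsilon)S(V)$ and its translates, using a different small $\epsilon$ for each orbit. Since $G_x=H$, distinct circles in one orbit have distinct centres. So all the circles lie on pairwise disjoint small spheres, and they bound disjoint hemispheres of these spheres. In case (II) add the circle $A_1$. It bounds a great hemisphere missing the finitely many centres, and hence missing the small spheres. The result is an unlink $U$ with the given action. Only $A_1$ can be a component contained in the singular set $Z$.

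The manifold $S^3\setminus(Z\cup U)$ is a connected regular cover of its quotient $M$. If $G=\Z_n$, choose a path in it from a point $y$ to $gy$ which projects to a smooth simple closed curve in $M$. If $G=D_n$, choose points of $\Fix(s)$ and $\Fix(gs)$ that lie off $U\cup A_1\cup A_2$ and in different orbits. This is possible because neither circle is a component of $U$. The stabilizers of these points are $\langle s\rangle$ and $\langle gs\rangle$. Join them by a path which is geodesic and perpendicular to the fixed circles near its ends, and whose interior embeds in $M$. In both cases such a path exists by general position, and the union of its translates is a smooth knot $K\cong S_1$.
\end{proof}

For the converse we begin with a single unknot.

\begin{lem}\label{unknot}
Let a finite group $H\subset SO_4$ preserve an unknot $C$. Then there are plane representations $V,W$ of $H$ and an equivariant homeomorphism $(S^3,C)\to(S(V\oplus W),S(V))$ which is a diffeomorphism off $C$.
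\end{lem}

\begin{proof}
The double cover of $S^3$ branched along $C$ is a $3$-sphere. Give it the smooth structure defined by an invariant tubular neighbourhood of $C$. The lifts of the elements of $H$ then form a finite group $\tilde H$ of diffeomorphisms, in which the deck involution is central. By linearization we may assume that $\tilde H\subset SO_4$ and that the deck involution is $(z_1,z_2)\mapsto(z_1,-z_2)$. Then $\tilde H\subset O_2\times O_2$. The map $(z_1,z_2)\mapsto(z_1,z_2^2/|z_2|)$ identifies the quotient by the deck involution with $S^3$, the branch locus with $\{z_2=0\}$, and the action of $H$ with a linear action.
\end{proof}

\begin{prop}\label{necessity}
Let $G=\Z_n$ or $D_n$ act on $S^3$ through $SO_4$, preserving a knot $K\cong S_1$ and a disjoint unlink $U$. Then for some $p,q$ the action on $U$ is $(p,q)$-admissible, and there is an orientation-preserving equivariant homeomorphism $S^3\to S^3_{p,q}$ which is a diffeomorphism off $U$.
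\end{prop}

\begin{proof}
By the equivariant sphere theorem \cite{MSY,JR}, the exterior of $U$ contains a finite invariant system of disjoint spheres whose complementary pieces become irreducible when capped off. Since $U$ is an unlink, each complementary region in $S^3$ contains at most one of its components. The regions are the vertices of a finite tree whose edges are the spheres. After replacing each sphere by the two boundary spheres of an equivariantly chosen collar, no element of $G$ reverses an edge. So $G$ preserves some region $R_0$.

If $R_0$ contains a component $C_0$ of $U$, then $C_0$ is $G$-invariant. In that case we use Lemma \ref{unknot} to pass to another linear action, for which $C_0=S(V)$ is a great circle. Put $W=V^\perp$.

\emph{The components outside $R_0$.} Let $C$ be one of them, with stabilizer $H$, and let $R$ be its region. One boundary sphere of $R$ separates $R$ from $R_0$. It bounds a ball $B\supset R$ and a ball $B'\supset R_0$. The sets $C$, $R$ and $B$ have the same stabilizer. The translates of $R$ all lie at the same distance from $R_0$ in the tree, so distinct translates of $B$ are disjoint.

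A finite group acting smoothly on a $3$-ball fixes an interior point. Indeed, on linearizing the action on the double together with the doubling involution, the ball becomes a hemisphere, and its centre is fixed. So $H$ fixes interior points $x\in B$ and $x'\in B'$. Since distinct translates of $B$ are disjoint, $G_x=H$. Also $x\notin C_0$.

Apply Lemma \ref{unknot} to $H$ and $C$, obtaining representations $V',W'$ with $C\cong S(V')$. Differentiating the homeomorphism at $x'\notin C$ shows that $\R^4$ and $V'\oplus W'$ are isomorphic representations of $H$. The image of $x'$ lies off $S(V')$, so $W'$ has a trivial summand. Cancelling this summand against $\R x$, we see that $x^\perp$ contains a copy of $V'$. Thus $C$ satisfies the condition of Lemma \ref{local}, with $x\notin C_0$.

\emph{Coordinates.} The representation $\R^4$ has the form $\C_p\oplus\C_q$. For cyclic $G$ this is the normal form of a rotation. For dihedral $G$, the involutions $s$ and $gs$ fix points of $K$, so they are half-turns about planes $P$ and $P'$. By singular value decomposition, these planes have orthonormal bases $e_1,e_2$ and $e_1',e_2'$ with $e_i\perp e'_j$ for $i\ne j$. Choose two orthogonal planes, one containing $e_1,e_1'$ and the other containing $e_2,e_2'$. Both $s$ and $gs$ act on each of them as reflections, which gives the required form. Conjugating $z_2$ corrects the orientation if necessary, and $\gcd(n,p,q)=1$ because the action is faithful.

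If there is no $C_0$, or if $G$ fixes a point of $S(W)$, then every component satisfies the condition of Lemma \ref{local}. This is case (I).

Suppose instead that $G$ fixes no point of $S(W)$. If $G$ is cyclic, then $g$ is not a reflection on $W$, so it is a rotation on both $V$ and $W$. If $G$ is dihedral, neither $s$ nor $gs$ acts on $W$ as $-1$, because its fixed circle would then be $C_0$, which misses $K$. So each acts on $W$ trivially or as a reflection. If one acted trivially, $G$ would fix a point of $S(W)$. So both are reflections on $W$, and hence on $V$. In either case we can choose the coordinates so that $V=\C_p$ and $W=\C_q$. Then $C_0=A_1$, and Lemma \ref{local} shows that we are in case (II).
\end{proof}

The action on the normal bundle of $K$ will be read off from a congruence of linking numbers. A similar congruence appears in \cite{BRW}.

\begin{lem}\label{linking}
If $\alpha,\beta:S_1\to S^3_{p,q}$ are smooth $\langle g\rangle$-equivariant maps with disjoint images, then $\lk(\alpha,\beta)\equiv pq\pmod n$.
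\end{lem}

\begin{proof}
Let $\alpha'$ be another such map missing $\beta$. Let $\gamma$ be a path from $\alpha(1)$ to $\alpha'(1)$ missing $\beta$, and let $I$ be the arc of angle $2\pi/n$ from $1$ to $\zeta$. Then $z=\alpha|_I+g\gamma-\alpha'|_I-\gamma$ is a cycle, and $\alpha-\alpha'=\sum_{j=0}^{n-1}g^jz$. Hence
$$\lk(\alpha,\beta)-\lk(\alpha',\beta)=n\lk(z,\beta).$$
Working modulo $n$, we may therefore replace first $\alpha$ and then $\beta$ by a generic map of the form $t\mapsto(t^pz_1,t^qz_2)$. Two such maps with different values of $|z_1|$ can be deformed disjointly to the cycles $pA_1$ and $qA_2$, so their linking number is $pq$.
\end{proof}

\section{The realization problem}\label{realsec}

We now combine the two preceding sections. Write $\Gamma_k=\Sigma_k\wr O_2$ for the isometry group of $k$ disjoint unit circles. Its group of components is the signed permutation group $\Sigma_k\wr\Z_2$. Let $\nu S^1=S^1\times S^1$, with base coordinate $t$ and fibre coordinate $v$. Let $\Aut(\nu S^1)$ be the group generated by the translations and by $(t,v)\mapsto(\bar t,\bar v)$.

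\begin{defn}[compare {\cite[Definition 5.10]{Splice}}]\label{rho}
Let $L=(L_0,\dots,L_k)$, $k\ge0$, be a hyperbolic KGL in maximal symmetry position, so that $B_L\subset SO_4$. Parametrize each component at constant speed. Identify the unit normal bundle of $L_0$ with $\nu S^1$ by a framing of linking number zero that turns at a constant rate relative to the normal connection. Orient the fibres so that the section $v=t^r$ has linking number $r$ with $L_0$. In these coordinates the action of $B_L$ is an embedding
$$\rho_L:B_L\to\Aut(\nu S^1)\times\Gamma_k.$$
Other choices of parametrizations, framing and numbering change it by a conjugation.
\end{defn}

\begin{thm}\label{realization}
A subgroup of $\Aut(\nu S^1)\times\Gamma_k$ is conjugate to $\rho_L(B_L)$ for some hyperbolic KGL $L$ if and only if it is conjugate to the image of $G=\Z_n$ or $D_n$ under an action of the following kind, for some $n,p,q$ with $\gcd(n,p,q)=1$.
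\begin{enumerate}
\item On $\nu S^1$ the action is $g(t,v)=(\zeta t,\zeta^{pq}v)$ and, in the dihedral case, $s(t,v)=(\bar t,\bar v)$.
\item On the $k$ circles the action is $(p,q)$-admissible.
\end{enumerate}
Each such action is realized by infinitely many hyperbolic KGLs with pairwise non-homeomorphic complements, for which $L_1,\dots,L_k$ are round and $\Sym(L)=B_L$.
\end{thm}

\begin{proof}
Let $L$ be a hyperbolic KGL. By the `No Bad Monodromy' proposition of \cite[\S3]{KS}, $B_L$ acts faithfully on $L_0$. So we can identify $B_L$ with $\Z_n$ or $D_n$, and choose the parametrization, in such a way that $L_0=S_1$. Proposition \ref{necessity} supplies $p$ and $q$ for which (2) holds.

On $\nu S^1$ we have $g(t,v)=(\zeta t,\zeta^rv)$ for some $r$. After a constant rotation of the framing, $s(t,v)=(\bar t,\bar v)$. The section $v=t^r$ is $g$-invariant, so it gives a $\langle g\rangle$-equivariant push-off of $L_0$ with linking number $r$. Transport $L_0$ and this push-off to $S^3_{p,q}$ by the homeomorphism of Proposition \ref{necessity}. Lemma \ref{linking} gives $r\equiv pq\pmod n$, which proves (1).

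Conversely, given $n,p,q$ and an admissible action, apply Theorem \ref{hyp} to the $G$-pair of Proposition \ref{models}. This gives infinitely many hyperbolic KGLs $L=K'\cup U$ in $S^3_{p,q}$, in maximal symmetry position, with $\Sym(L)=B_L=G$ and $L_0\cong S_1$. The action on $U$ is the given one, and the previous paragraph shows that (1) holds.
\end{proof}

We shall see that the homotopy theory depends only on the signed permutations underlying $\rho_L$. With $B_L=G$ as in the proof above, let
$$\theta_L:\Lambda\to G\to\Gamma_k\to\Sigma_k\wr\Z_2$$
be the composite. Call two homomorphisms $\Lambda\to\Sigma_k\wr\Z_2$ \emph{equivalent} if they differ by an automorphism of $\Lambda$ and a conjugation. Since $\Lambda$ is the group of all lifts of $B_L$ to the universal cover of $L_0$, the equivalence class of $\theta_L$ is independent of the choices.

\begin{defn}\label{admtheta}
Let $\theta:\Lambda\to\Sigma_k\wr\Z_2$ be a homomorphism. For $i\in\{1,\dots,k\}$ let $\Lambda_i$ be the stabilizer of $i$, let $\chi_i:\Lambda_i\to\{\pm1\}$ be the sign with which it acts at $i$, and let $\ell_i$ be the length of the cycle of $\theta(g)$ through $i$. Call $\theta$ \emph{admissible} if there are positive integers $m_1,m_2$, with $n=\lcm(m_1,m_2)$, such that for all $i$:
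\begin{itemize}
\item[(a)] $\ell_i\in\{m_1,m_2,n\}$;
\item[(b)] if $\chi_i(g^{\ell_i})=-1$, then $n=2\ell_i$;
\item[(c)] if $\Lambda_i$ contains an inversion and $\chi_i$ is trivial, then $n=\ell_i$.
\end{itemize}
One exception is allowed. If $m_1=n$, a single index $i$ may be exempted from (a), provided that $\Lambda_i=\Lambda$, $\chi_i(g)=1$ and, in the dihedral case, $\chi_i(s)=-1$.

Let $\mathcal A_k$ be the finite set of equivalence classes of admissible homomorphisms, for $\Lambda=\Z$ and $\Lambda=D_\infty$ together.
\end{defn}

\begin{thm}\label{signed}
A homomorphism $\theta:\Lambda\to\Sigma_k\wr\Z_2$ is equivalent to $\theta_L$ for some hyperbolic KGL $L$ if and only if it is admissible. In that case there are infinitely many such $L$.
\end{thm}

\begin{proof}
Admissibility is invariant under equivalence. By Theorem \ref{realization} it therefore suffices to show that the admissible homomorphisms are those underlying the $(p,q)$-admissible actions. If $\theta$ underlies an action of $G$, then $\chi_i$ is the orientation character of the $i$-th circle, and that circle has $d=n/\ell_i$.

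Start with a $(p,q)$-admissible action. Put $(m_1,m_2)=(n/a,n/b)$ in case (I), and $(m_1,m_2)=(n,n/b)$ in case (II). Since $a$ and $b$ are coprime, $\lcm(m_1,m_2)=n$. In case (II) we exempt the index of $C_0$, for which (b) and (c) are vacuous. The other indices satisfy (a). If $g^{\ell_i}$ reverses an ordinary circle, then $d$ is neither $1$ nor at least $3$, which gives (b). If the stabilizer of an ordinary circle preserves its orientation, then it acts faithfully by rotations and so is cyclic. A cyclic subgroup of $D_n$ containing an inversion has $d=1$, which gives (c).

Conversely, let $\theta$ be admissible. Put $p=n/m_1$ and $q=n/m_2$. These are coprime divisors of $n$, so $a=p$ and $b=q$. Conditions (a) and (b) imply $\theta(g^n)=1$, so $\theta$ factors through $G$. Choose an index $i$ in each orbit of non-exempt indices, and let $H\subset G$ be its stabilizer. Then $d=n/\ell_i\in\{a,b,1\}$. We claim that some ordinary $H$-circle $C$ has orientation character $\chi_i$.

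If $d\ge3$, then $\chi_i$ is trivial on $H\cap\langle g\rangle$ by (b), and so equals $-1$ on all inversions in $H$ by (c). This is the orientation character of both $S_p$ and $S_q$. If $d\le2$, then $H$ is trivial, $\Z_2$ or $\Z_2^2$. Every character of one of these groups is the determinant of a faithful plane representation, except for the trivial character of $\Z_2^2$. That character is excluded by (c), which proves the claim.

Take the disjoint union of the spaces $G\times_HC$. If there is an exempt index, add a copy of $S_p$. In that case $a=1$, so the other circles have $d\in\{1,b\}$. The resulting action is $(p,q)$-admissible, and $\theta$ underlies it.
\end{proof}

\begin{eg}
For $k=0$ there are two classes, one for each $\Lambda$. For $k=1$ there are five: $\theta(g)=\pm1$ for $\Lambda=\Z$, and $(\theta(s),\theta(gs))=(1,1)$, $(1,-1)$ or $(-1,-1)$ for $\Lambda=D_\infty$.
\end{eg}

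\begin{eg}
No symmetry generating $\langle g\rangle$ induces a permutation with cycles of lengths $1$, $2$ and $3$, or sign-reversing cycles of two different lengths. Some obstructions are invisible on $\langle g\rangle$. For $k=2$, let $\theta(s)$ be the identity and let $\theta(gs)$ change the second sign only. The restriction of $\theta$ to $\langle g\rangle$ is admissible. But $\theta$ is not, since (c) forces $n=1$ at the first index and (b) forces $n=2$ at the second.
\end{eg}

\begin{eg}\label{missing}
Let $G=\Z_4$ act by $g(z_1,z_2)=(iz_1,-z_2)$. Take a small round circle centred at $(0,1)$ that meets $A_2$ twice. Together with its image under $g$ and the circle $A_1$, it forms an invariant unlink. By Theorem \ref{realization} there are hyperbolic KGLs with $k=3$ and $B_L=\Z_4$ whose generator has a sign-reversing $2$-cycle and a sign-preserving $1$-cycle.

This cycle type is not among those allowed by \cite[Corollary 5.15]{Splice}. That list admits the exceptional invariant component only when it is an axis of a rotation in $G$, whereas here $G$ acts freely on $A_1$. The corollary is not used in this paper.
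\end{eg}

\section{The splicing operad in closed form}\label{closedsec}

It remains to turn the classification into a description of the generators of $\SP_{3,1}$. We first state the results of Budney that we take as input.

Put $\Gamma_k^*=O_2\times\Gamma_k$, the group written $\Sigma_k^*\wr O_2$ in \cite{Splice}, and let $c\in O_2$ be complex conjugation. Regard $\Gamma_k^*$ as a subgroup of $\Aut(\nu S^1)\times\Gamma_k$ by identifying $O_2$ with the stabilizer of the fibre $t=1$. Operads, free operads and free products are taken in the category of $\Sigma^*\wr O_2$-operads of \cite{Splice}, in which $\Gamma_k^*$ acts on the right in arity $k$. An \emph{equivalence} of operads is a map which is an equivariant homotopy equivalence in each arity. For an $O_2$-space $X$, the free $\mathcal O$-algebra on $X$ is $\mathcal O(X)=\bigsqcup_{k\ge1}\mathcal O(k)\times_{\Gamma_k}X^k$.

Let $\hat\K_{3,1}\simeq\K_{3,1}$ be the space of zero-framed long knots, and let $\hat\K_{3,1}^\circ$ be the subspace of non-trivial knots. The remaining component is contractible. Let $\mathcal C_1'$ be the operad of overlapping intervals in positive arities, a model for the little $2$-cubes. For $k\geq1$ let $\HGL_k\subset\SP_{3,1}(k)$ be the union of the components of hyperbolic KGLs, and let $\HGL_0\subset\hat\K_{3,1}$ be the space of hyperbolic knots.

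\begin{thm}[Budney {\cite[Theorems 5.4 and 5.13]{Splice}}]\label{budney}
\leavevmode
\begin{itemize}
\item[(a)] Splicing is an $O_2$-equivariant homotopy equivalence $\SP_{3,1}(\mathcal T\sqcup\HGL_0)\to\hat\K^\circ_{3,1}$. Here $\mathcal T\simeq\N\times(\langle c\rangle\backslash O_2)$ is the space of non-trivial torus knots.
\item[(b)] The map $(\mathcal C_1'\rtimes O_2)*\Free(\mathcal{SFL}\sqcup\HGL_1,\HGL_2,\dots)\to\SP_{3,1}$ is an equivalence. Here $\mathcal{SFL}\simeq\N\times(\langle(c,c)\rangle\backslash\Gamma_1^*)$ is the space of cabling links.
\item[(c)] As a $\Gamma_k^*$-space, $\HGL_k$ is homotopy equivalent to the disjoint union of the spaces
$$X_L=\rho_L(B_L)\backslash\big(\Aut(\nu S^1)\times\Gamma_k\big).$$
The union is over the isotopy classes of hyperbolic KGLs, with $L_1,\dots,L_k$ unordered, each taken in a maximal symmetry position for $B_L$ in which $L_1,\dots,L_k$ are round.
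\end{itemize}
\end{thm}

\begin{defn}\label{xtheta}
Regard $\Sigma_k\wr\Z_2$ as the subgroup $\Sigma_k\wr\langle c\rangle$ of $\Gamma_k$. Lift a homomorphism $\theta:\Lambda\to\Sigma_k\wr\Z_2$ to $\hat\theta:\Lambda\to\Gamma_k^*$ as follows. If $\Lambda=\Z$, put $\hat\theta(g)=(1,\theta(g))$. If $\Lambda=D_\infty=\langle s\rangle*\langle gs\rangle$, put
$$\hat\theta(u)=(c,\theta(u)\epsilon_u)\qquad\text{for }u\in\{s,gs\},$$
where $\epsilon_u$ rotates by $\pi$ each circle that $\theta(u)$ fixes pointwise, and is the identity on the other circles. Let $\Lambda$ act on $\R$ by $g(y)=y+1$ and $s(y)=-y$, and on $\Gamma_k^*$ by left multiplication through $\hat\theta$. Define the right $\Gamma_k^*$-space
$$X_\theta=\R\times_\Lambda\Gamma_k^*.$$
\end{defn}

Thus $X_\theta$ is a closed manifold of dimension $k+2$. For $\Lambda=\Z$ it is a mapping torus. For $\Lambda=D_\infty$ it is the double mapping cylinder of $\langle\hat\theta(s)\rangle\backslash\Gamma_k^*\leftarrow\Gamma_k^*\to\langle\hat\theta(gs)\rangle\backslash\Gamma_k^*$.

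\begin{prop}\label{types}
If $\theta$ is equivalent to $\theta_L$, then $X_L$ is equivariantly homeomorphic to $X_\theta$. If $X_\theta$ and $X_{\theta'}$ are equivariantly homotopy equivalent, then $\theta$ and $\theta'$ are equivalent.
\end{prop}

\begin{proof}
We can make the choices in the definition of $\theta_L$ so that $\theta_L=\theta$. Each element of $\Aut(\nu S^1)$ is uniquely the product of a translation in $t$ and an element of $O_2$. So $\Aut(\nu S^1)\times\Gamma_k=S^1\rtimes\Gamma_k^*$. Left multiplication by $B_L=G$ acts on the first factor as on $S_1$, and on the second through the projection $\bar\rho:G\to\Gamma_k^*$ of $\rho_L$. Hence
$$X_L=S_1\times_G\Gamma_k^*=\R\times_\Lambda\Gamma_k^*,$$
where $\Lambda$ now acts on $\Gamma_k^*$ through $\bar\rho$. We compare $\bar\rho$ with $\hat\theta$.

If $\Lambda=\Z$, then $\bar\rho(g)$ and $\hat\theta(g)$ lie in the same component of $\Gamma_k^*$. Choose a path $\delta_y$, $y\in[0,1]$, from $1$ to $\hat\theta(g)\bar\rho(g)^{-1}$. Then $(y,\gamma)\mapsto(y,\delta_y\gamma)$ induces an equivariant homeomorphism $X_L\to X_\theta$.

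If $\Lambda=D_\infty$ and $u\in\{s,gs\}$, we claim that $\bar\rho(u)$ is conjugate to $\hat\theta(u)$ by an element of the identity component $SO_2^{k+1}$. This can be checked factor by factor.
\begin{itemize}
\item On the first factor $O_2$, and on any circle which $u$ reverses, both are reflections. Any two reflections are conjugate by a rotation.
\item On a pair of circles which $u$ exchanges, conjugating by a rotation of one of the two circles makes them agree.
\item On a circle which $u$ preserves with its orientation, $\bar\rho(u)$ is not the identity, by Theorem \ref{realization} and the remark after Definition \ref{admaction}. So both are the rotation by $\pi$.
\end{itemize}
Join the conjugating element for $s$ to the one for $gs$ by a path $\delta_y$, $y\in[0,\frac12]$. The interval $[0,\frac12]$ is a fundamental domain for $\Lambda$, and its ends are fixed by $s$ and $gs$. So $(y,\gamma)\mapsto(y,\delta_y\gamma)$ again induces an equivariant homeomorphism.

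For the second statement, note that $\hat\theta$ is injective on the stabilizers of points of $\R$. So $\Lambda$ acts freely and properly on the contractible space $\R\times E\Gamma_k^*$, and the Borel construction $X_\theta\times_{\Gamma_k^*}E\Gamma_k^*$ has fundamental group $\Lambda$. Its map to $B\Gamma_k^*$, followed by the projection to $B\Gamma_k$, induces $\theta$ on fundamental groups. Hence the equivariant homotopy type of $X_\theta$ determines $\theta$ up to equivalence.
\end{proof}

\begin{thm}\label{closed}
For every $k\ge0$ there is a $\Gamma_k^*$-equivariant homotopy equivalence
$$\HGL_k\simeq\N\times\bigsqcup_{\theta\in\mathcal A_k}X_\theta,$$
and the finitely many spaces $X_\theta$, $\theta\in\mathcal A_k$, are pairwise inequivalent. Put $T_0=\langle c\rangle\backslash O_2$, $T_1=\langle(c,c)\rangle\backslash\Gamma_1^*$ and $T_k=\emptyset$ for $k\ge2$, and let
$$\mathcal G_k=\N\times\Big(T_k\sqcup\bigsqcup_{\theta\in\mathcal A_k}X_\theta\Big),\qquad
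\mathcal O=(\mathcal C_1'\rtimes O_2)*\Free(\mathcal G_1,\mathcal G_2,\dots).$$
Then there are an equivalence of $\Sigma^*\wr O_2$-operads $\mathcal O\to\SP_{3,1}$ and a map of $\mathcal O$-algebras $\mathcal O(\mathcal G_0)\to\hat\K^\circ_{3,1}$ which is an $O_2$-equivariant homotopy equivalence.
\end{thm}

\begin{proof}
By Theorem \ref{budney}(c) and Proposition \ref{types}, $\HGL_k$ is equivalent to the disjoint union of the spaces $X_{\theta_L}$. By Theorem \ref{signed}, the map $L\mapsto\theta_L$ has image $\mathcal A_k$ and infinite fibres. The fibres are countable, since there are only countably many link types. This gives the first equivalence, and Proposition \ref{types} shows that the list has no repetitions.

We now have equivariant homotopy equivalences from the spaces $\mathcal G_k$ to the generating spaces in Theorem \ref{budney}(a) and (b). Free operads, free products and free algebras are quotients of disjoint unions of products of their generating spaces. A homotopy applied in all factors at once passes to these quotients, so the three constructions preserve equivariant homotopy equivalences of generators. The remaining claims therefore follow from Theorem \ref{budney}(a) and (b).
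\end{proof}

The same classification tells us exactly which spaces arise at the hyperbolic step of the recursion in \cite{KS}. The group $\Sigma_k\wr\Z_2$ acts on $\K_{3,1}^k$ by permuting and inverting knots. Write $\K_{3,1}(f)$ for the component of a knot $f$.

\begin{cor}\label{components}
Consider the knots whose exterior has a hyperbolic JSJ piece containing the boundary. The homotopy types of their components in $\K_{3,1}$ are exactly those of the spaces
$$S^1\times\Big(\text{mapping torus of }w\text{ on }\prod_{i=1}^k\K_{3,1}(f_i)\Big),$$
where $k\ge0$, the $f_i$ are non-trivial knots, $w\in\Sigma_k\wr\Z_2$ preserves the product, and the homomorphism $\Z\to\Sigma_k\wr\Z_2$ sending $g$ to $w$ is admissible.
\end{cor}

\begin{proof}
These knots are the splices $f$ of non-trivial knots $f_1,\dots,f_k$ along a hyperbolic KGL $L$. By \cite[Theorem 1.1]{KS},
$$\K_{3,1}(f)\simeq S^1\times\Big(L_0\times_A\prod_{i=1}^k\K_{3,1}(f_i)\Big),$$
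where $A$ is the subgroup of $\langle g\rangle\subset B_L$ that preserves the product. The second factor is the mapping torus of the generator of $A$ which turns $L_0$ through $2\pi/|A|$. Proposition \ref{necessity} applies to $A$, so the first half of the proof of Theorem \ref{signed} shows that this generator induces an admissible signed permutation. Conversely, given $w$ and the $f_i$, Theorem \ref{signed} provides $L$ with $\theta_L(g)=w$, and then $A=\langle g\rangle$.
\end{proof}

\section{Further questions}

We close with three problems suggested by these results.

\begin{prob}
Use Theorem \ref{closed} to compute the integral homology of $\SP_{3,1}$ and of $\K_{3,1}$ in closed form.
\end{prob}

No information about links is now needed for this. The computations of Budney and Cohen \cite{BC} are the natural place to begin.

The construction in Theorem \ref{hyp} gives no control over the knot type of $L_0$.

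\begin{prob}
Which of the actions in Theorem \ref{realization} occur with $L_0$ unknotted? Which occur for Brunnian links?
\end{prob}

Theorem \ref{hyp} allows symmetries that reverse the orientation of $S^3$, while Section \ref{unlinks} does not.

\begin{prob}
Extend Proposition \ref{necessity} to subgroups of $O_4$, and describe the space of long knots equivariantly with respect to mirror reflection as well as $O_2$.
\end{prob}

\begin{thebibliography}{99}

\bibitem{AKMR} D.~Auckly, H.~J.~Kim, P.~Melvin, D.~Ruberman, \emph{Equivariant hyperbolization of $3$-manifolds via homology cobordisms}, arXiv:1804.03777.

\bibitem{BP} R.~Benedetti, C.~Petronio, \emph{Lectures on hyperbolic geometry}, Springer, 1992.

\bibitem{BB} R.~Boyd, C.~Bregman, \emph{Embedding spaces of split links}, arXiv:2207.00619.

\bibitem{BRW} K.~Boyle, N.~Rouse, B.~Williams, \emph{Types of symmetries of knots}, arXiv:2306.04812.

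\bibitem{Cubes} R.~Budney, \emph{Little cubes and long knots}, Topology \textbf{46} (2007), 1--27.

\bibitem{KS} R.~Budney, \emph{Topology of knot spaces in dimension $3$}, Proc. London Math. Soc. \textbf{101} (2010), 477--496; arXiv:math/0506524.

\bibitem{Splice} R.~Budney, \emph{An operad for splicing}, J. Topol. \textbf{5} (2012), 945--976; arXiv:1004.3908.

\bibitem{BC} R.~Budney, F.~R.~Cohen, \emph{On the homology of the space of knots}, Geom. Topol. \textbf{13} (2009), 99--139.

\bibitem{DL} J.~Dinkelbach, B.~Leeb, \emph{Equivariant Ricci flow with surgery and applications to finite group actions on geometric $3$-manifolds}, Geom. Topol. \textbf{13} (2009), 1129--1173.

\bibitem{Hat} A.~Hatcher, \emph{Topological moduli spaces of knots}, preprint, 2002; earlier version \emph{Spaces of knots}, arXiv:math/9909095.

\bibitem{HK} A.~Havens, R.~Koytcheff, \emph{Spaces of knots in the solid torus, knots in the thickened torus, and links in the $3$-sphere}, arXiv:2008.03192.

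\bibitem{HW} S.~Henry, J.~Weeks, \emph{Symmetry groups of hyperbolic knots and links}, J. Knot Theory Ramifications \textbf{1} (1992), 185--201.

\bibitem{JR} W.~Jaco, J.~H.~Rubinstein, \emph{PL equivariant surgery and invariant decompositions of $3$-manifolds}, Adv. Math. \textbf{73} (1989), 149--191.

\bibitem{Kaw} A.~Kawauchi, \emph{Almost identical imitations of $(3,1)$-dimensional manifold pairs and the branched coverings}, Osaka J. Math. \textbf{29} (1992), 299--327.

\bibitem{KoSa} K.~Kodama, M.~Sakuma, \emph{Symmetry groups of prime knots up to $10$ crossings}, in Knots 90, de Gruyter, 1992, 323--340.

\bibitem{Koj} S.~Kojima, \emph{Isometry transformations of hyperbolic $3$-manifolds}, Topology Appl. \textbf{29} (1988), 297--307.

\bibitem{MSY} W.~Meeks, L.~Simon, S.-T.~Yau, \emph{Embedded minimal surfaces, exotic spheres, and manifolds with positive Ricci curvature}, Ann. of Math. \textbf{116} (1982), 621--659.

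\bibitem{Myers} R.~Myers, \emph{Excellent $1$-manifolds in compact $3$-manifolds}, Topology Appl. \textbf{49} (1993), 115--127.

\bibitem{PP} L.~Paoluzzi, J.~Porti, \emph{Hyperbolic isometries versus symmetries of links}, Topology Appl. \textbf{156} (2009), 1140--1147.

\bibitem{Th} W.~Thurston, \emph{Three-dimensional manifolds, Kleinian groups and hyperbolic geometry}, Bull. Amer. Math. Soc. \textbf{6} (1982), 357--381.

\end{thebibliography}

\end{document}
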